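\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\pr}{{\rm pr}}
\newcommand{\var}{{\rm var}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\R}{\mathcal R}
\newcommand{\hQ}{\widehat Q}

\title{Quasi-independence tests for left-truncated data when censoring depends on the truncation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most methods for left-truncated survival data assume that truncation and failure times are quasi-independent. Choi, Tsai and Paik gave a class of tests of this hypothesis, indexed by two skew-symmetric functions. Except for its Kendall-type members, their theorem requires the truncation time to be quasi-independent of the censoring time as well. We remove this requirement for the whole class. We first identify the members that fail without it. We then construct a corrected statistic that equals the original one for uncensored data and remains valid however censoring depends on the truncation time. For bounded functions its null distribution is within $O(n^{-1/2}\log n)$ of normal, with no condition on supports or tails, and this order is sharp. Under the hypotheses of the original theorem, the corrected test is at least as efficient against every local alternative, and the gain can be arbitrarily large.

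\medskip\noindent{\bf Keywords:} Berry--Esseen bound; Conditional product-moment correlation; Left-truncation; Pitman efficiency; Quasi-independence; Right-censoring.
\end{abstract}

\section{Introduction}

In a prevalent cohort study a subject is seen only if failure occurs after entry, so survival times are left-truncated as well as right-censored. The Channing House data, which record ages at entry and at death in a retirement community, are the standard illustration. Product-limit estimation \cite{LB} and hazard regression \cite{ABGK} handle such data by adjusting the risk sets. The adjustment is justified when truncation and failure times are quasi-independent, that is, independent as far as the observable region can show \cite{Tsai}.

Tests of this hypothesis have been derived from Kendall's tau \cite{Tsai,MB}, from Cox score statistics \cite{JC} and, for uncensored data, from the product-moment correlation \cite{CTC}. Choi, Tsai and Paik \cite{CTP} placed these in one class, indexed by a function $g$ of two truncation times and a function $h$ of two exit times. Their main theorem needs an extra hypothesis: unless $h$ is the sign function, truncation must also be quasi-independent of censoring. This typically fails when subjects are followed for a fixed period. For the Channing House women, their Pearson-type and Spearman-type tests gave $p$-values of $0.001$ and $0.004$, but had to be set aside because the extra hypothesis was rejected. Two questions arise. Which members of the class really need the hypothesis? Can it be removed from them, and at what cost in power?

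We answer both questions. The hypothesis is needed essentially whenever $h$ depends on the later of the two exit times. It can be removed from every member by writing the statistic as a sum of one increment per exit and discarding the increments at censoring times. We determine the worst-case order of the error in the normal approximation to the resulting statistic. The correction costs no local power, and it is the best possible uniform improvement of the original test among asymptotically linear statistics.

Section \ref{sec:old} gives the notation, reviews earlier tests and answers the first question. Section \ref{sec:new} defines the corrected class and gives its null distribution. Section \ref{sec:are} compares efficiencies, and Section \ref{sec:end} concludes. Proofs are in the Appendix.

\section{Existing methods}\label{sec:old}

Let $L$, $X$ and $C$ be the truncation, failure and censoring times. Probabilities refer to the sampled population, in which $L<X$. We observe $O_i=(L_i,T_i,\delta_i)$, $i=1,\dots,n$, where $T=\min(X,C)$ is the exit time and $\delta=I(X\le C)$. Subjects are independent and, unless stated otherwise, identically distributed. Quasi-independence means that
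\[
H_0:\quad \pr(X>t\mid L)=\bar F(t)/\bar F(L),\qquad t\ge L,
\]
for some continuous survival function $\bar F$. The two basic assumptions of \cite{CTP} are in force throughout.

\begin{assumption} Given $L$, the times $X$ and $C$ are independent. \end{assumption}
\begin{assumption} $\pr(L<C)=1$. \end{assumption}

The law of $(L,C)$ is otherwise arbitrary. It may have atoms, and $C$ may be infinite or a function of $L$. Put $Y_i(t)=I(L_i<t\le T_i)$, $\R(t)=\{i:Y_i(t)=1\}$ and $Y(t)=|\R(t)|$. Let $N_i(t)=\delta_iI(T_i\le t)$, $N=\sum_iN_i$ and $\mu(dt)=-d\log\bar F(t)$. Under $H_0$, each $M_i=N_i-\int Y_i\,d\mu$ is a martingale. Almost surely, no failure is tied with an entry or another exit.

\subsection{The class of Choi, Tsai and Paik}

A \emph{kernel} is a measurable function with $k(l,l';s,u)=-k(l',l;s,u)$. The class of \cite{CTP} corresponds to $k=g(l,l')h(s,u)$ with $g$ and $h$ skew-symmetric. Define
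\[
U_n=\frac1n\sum_{i\ne j}\delta_iY_j(T_i)\,k(L_i,L_j;T_i,T_j)=\frac1n\sum_{i<j}\Psi(O_i,O_j),
\]
where $\Psi$ adds the terms for the two orders of a pair. The statistic $\widehat\kappa(g,h)$ of \cite{CTP} is $nU_n$ divided by the number of comparable pairs. Write
\[
\|k\|^2=E\{\delta_1Y_2(T_1)k(L_1,L_2;T_1,T_2)^2\},\quad \zeta(O_1)=E\{\Psi(O_1,O_2)\mid O_1\},\quad \varphi=E\zeta^2 .
\]

\begin{assumption}\label{A3}
Either (3A) $k(l,l';s,u)$ does not depend on $u$ for $u>s$, or (3B) $\pr(C>t\mid L)=\bar G(t)/\bar G(L)$ for $t\ge L$ and some survival function $\bar G$.
\end{assumption}

In \cite{CTP}, (3A) is the special case $h(s,u)=\sign(s-u)$. Their Theorem 2 states that $U_n^2/(n\varphi)$ converges in law to $\chi^2_1$ under $H_0$ and Assumption \ref{A3}; the conditions $\|k\|<\infty$ and $\varphi>0$ are implicit. They note that the product-moment statistic is not centred in general. The following result shows that (3A) is essentially the only case in which (3B) can be dropped.

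\begin{theorem}\label{thm:nec}
(a) Under $H_0$, (3A) and $\|k\|<\infty$, we have $E\Psi=0$.

(b) Let $g(l_0,l_1)\ne0$ for some $l_0<l_1$, and let $h$ be locally bounded. Suppose there is no function $h_0$ with $h(s,u)=h_0(s)$ for almost all $l_1<s<u$. Then there is a law satisfying $H_0$ under which the test based on $\widehat\kappa(g,h)$ rejects with probability tending to one.
\end{theorem}

\subsection{Weighted log-rank and permutation tests}

Score statistics with predictable covariates are martingales under $H_0$ and do not need (3B) \cite{JC}. The weighted log-rank tests of Emura and Wang \cite{EW} and the omnibus test of Fern\'andez et al.\ \cite{FXDG} also compare the subject who fails with those at risk. The latter is asymptotically valid without (3B). Permutation tests \cite{Tsai,CQMB,TMZ} allow more general statistics, but permuting the pairs $(T_i,\delta_i)$ relies on (3B). To our knowledge, none of these works extends the remaining members of the class to censoring that depends on $L$.

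\section{A general class of tests without Assumption \ref{A3}}\label{sec:new}

\subsection{The corrected statistic}

Go through the exits after time $t$ in order, and stop at each with probability one over the number then at risk. Let $\hQ_t$ be the law of the time at which we stop. This is the product-limit estimator of the exit time, with failures and censorings both counted as events. Tied exits are processed one at a time, before any entry at the same time. If no exit follows $t$, let $\hQ_t$ be the unit mass at $\infty$. Define
\begin{align}
\omega(O_p;t,l,u)&=Y_p(t)\,k(l,L_p;t,u)\notag\\
&\quad+\delta_pI(l<T_p<t)\{k(L_p,l;T_p,t)-k(L_p,l;T_p,u)\},\label{eq:omega}\\
\widehat\phi(t,l)&=\frac1n\sum_{p=1}^n\int\omega(O_p;t,l,u)\,\hQ_t(du),\label{eq:phihat}
\end{align}
with $\omega=0$ at $u=\infty$. The first term of \eqref{eq:omega} compares a subject who fails at $t$ with those still at risk. The second revises that subject's comparisons with earlier failures, now that its exit time is known. We propose
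\[
D_i=\delta_i\Big\{\widehat\phi(T_i,L_i)-\frac1{Y(T_i)}\sum_{j\in\R(T_i)}\widehat\phi(T_i,L_j)\Big\},\quad
S_n=\sum_iD_i,\quad V_n=\sum_iD_i^2,
\]
and the test statistic $Z_n=S_n/V_n^{1/2}$, taken to be $0$ if $V_n=0$.

\begin{proposition}\label{prop}
(a) If no observation is censored, or if (3A) holds, then $S_n=U_n$.

(b) Under $H_0$, (3B) and $\|k\|<\infty$, we have $EU_n=ES_n=0$ and $ES_n^2=EV_n\le EU_n^2$.

(c) Under $H_0$ and Assumption \ref{A3}, both $ES_n^2$ and $EV_n$ are at most $n\|k\|^2$.
\end{proposition}

The proof shows that the $D_i$ are the increments at failure times of the Doob martingale of $U_n$ under the permutation law of \cite{Tsai,EP}. Projecting away the censoring component of an influence function is a standard idea in semiparametric theory \cite{Tsiatis}, and $S_n$ is a finite-sample form of it.

\subsection{The null distribution}

To cover ranks we also allow \emph{empirical kernels}
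\begin{equation}\label{eq:emp}
\widehat k=n^{-2}\sum_{q,q'}k_{O_q,O_{q'}},
\end{equation}
where $\{k_{o,o'}\}$ is a jointly measurable family of kernels. We say that $\widehat k$ is bounded by $b$, or satisfies (3A), if every member of the family does. Below, $\Phi$ is the standard normal distribution function and $K$ is an absolute constant.

\begin{theorem}\label{thm:main}
(a) Let $n\ge3$ independent subjects, not necessarily identically distributed, satisfy $H_0$ with a common $\bar F$. Let the kernel, fixed or empirical, be bounded by $b$, and let $\sigma_n^2=EV_n/n>0$. Then
\begin{equation}\label{eq:BE}
\sup_x|\pr(Z_n\le x)-\Phi(x)|\le K\min\left\{\Big(\frac b{\sigma_n}\Big)^3\frac{\log n}{\sqrt n},\ \Big(\frac{b\log n}{\sigma_n\sqrt n}\Big)^{2/3}\right\}.
\end{equation}

(b) There are a law satisfying $H_0$ and bounded skew-symmetric $g$ and $h$ for which $\sigma_n\to\sigma>0$ and the left side of \eqref{eq:BE} is at least $cn^{-1/2}\log n$ for some $c>0$ and all large $n$.
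\end{theorem}

In particular, for bounded kernels $Z_n^2$ converges in law to $\chi_1^2$ whenever $\liminf\sigma_n>0$, without Assumption \ref{A3}. Part (b) shows that the logarithm cannot be removed.

Martingale limit theorems do not apply directly, because $\widehat\phi(t,\cdot)$ depends on the data after $t$. Nor do we assume that risk sets are large. The key step is Lemma \ref{lem:Q}, a deterministic bound on the effect of deleting one or two subjects from a product-limit estimator.

Clipping the kernel removes all remaining conditions. For any fixed kernel, compute $S_n$ and $V_n$ from $k$ clipped to $[-n^{1/3},n^{1/3}]$, and put $Z_n^\dagger=S_n/(V_n+n^{3/4})^{1/2}$.

\begin{corollary}\label{cor}
For every kernel and every $x>0$,
\[
\limsup_{n\to\infty}\ \sup\ \pr\{(Z_n^\dagger)^2>x\}\le\pr(\chi_1^2>x),
\]
where the supremum is over all laws satisfying $H_0$. Under any such law with $\liminf EV_n/n>0$, $(Z_n^\dagger)^2$ converges in law to $\chi_1^2$.
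\end{corollary}

\subsection{Examples}

\begin{example}[Product-moment correlation]
Let $k=(l-l')(s-u)$. Suppose that $L$ is uniform on $(0,1)$ and, given $L$, that $X-1$ and $C-1$ are exponential with rates $1$ and $L$. Then $H_0$ holds, but
\[
E\Psi=-E\frac{(L_1-L_2)^2}{(2+L_1+L_2)(1+L_1)(1+L_2)}<0,
\]
so the original test rejects with probability tending to one.

The corrected test is valid under any censoring law, even without clipping, if $E|L|^\alpha+E|T|^\alpha<\infty$ for some $\alpha>4$ and $V_n/n$ is bounded away from zero in probability. Indeed, clipping at $b=n^{2/\alpha}$ changes nothing with probability tending to one, and the second bound in \eqref{eq:BE} tends to zero.
\end{example}

\begin{example}[Spearman's coefficient]
The product of rank differences proposed in \cite{CTP} is the empirical kernel with
\[
k_{O_q,O_{q'}}=\{I(L_q\le l)-I(L_q\le l')\}\{I(T_{q'}\le s)-I(T_{q'}\le u)\}.
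\]
Theorem \ref{thm:main} applies with $b=1$, and accounts for the estimation of the ranks.
\end{example}

\section{Asymptotic relative efficiencies}\label{sec:are}

Fix a law satisfying $H_0$ and a bounded function $a$. Consider the alternatives $H_{1n}$ under which the law of $(L,C)$ is unchanged and $X$ has conditional hazard $\{1+n^{-1/2}a(t,L)\}\mu(dt)$. Let $\nu$ be the null law of $(T,L)$ restricted to $\{\delta=1\}$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\nu)$. Put $y(t)=EY_1(t)$ and
\[
\Gamma(du)=\frac{\pr(T\in du)}{y(u)},\qquad Q_t(du)=\prod_{t<v<u}\{1-\Gamma(dv)\}\,\Gamma(du)\quad(u>t),
\]
where the product integral is $0$ if $\Gamma(t,u)=\infty$. For a bounded kernel define
\[
\phi_0(t,l)=\int E\,\omega(O_1;t,l,u)\,Q_t(du),\qquad \phi(t,l)=\phi_0(t,l)-E\{\phi_0(t,L_1)\mid Y_1(t)=1\},
\]
and $\sigma^2=\langle\phi,\phi\rangle$. Let $\psi$ be the part of $\phi_0$ that comes from the second term of \eqref{eq:omega}. For an empirical kernel, population quantities refer to $k=Ek_{O_1,O_2}$. For an unbounded kernel, $\phi$ is the $L^2(\nu)$ limit of the functions obtained by clipping.

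\begin{theorem}\label{thm:are}
Suppose that the kernel is bounded, or else that it is fixed, $\|k\|<\infty$ and Assumption \ref{A3} holds.

(a) Under the null law, $S_n=\sum_i\int\phi(t,L_i)\,dM_i(t)+o_p(n^{1/2})$ and $V_n/n\to\sigma^2$ in probability. If $\sigma>0$, then under $H_{1n}$ the limit law of $Z_n$ is $\mathcal N(\langle\phi,a\rangle/\sigma,1)$. The same holds for $Z_n^\dagger$ when the kernel is fixed. For a bounded kernel and $a=\phi$, the one-sided test attains the asymptotic Neyman--Pearson bound.

(b) If Assumption \ref{A3} holds and $\varphi>0$, then $\varphi\ge\sigma^2$, and under $H_{1n}$ the limit law of $U_n/(n\varphi)^{1/2}$ is $\mathcal N(\langle\phi,a\rangle/\varphi^{1/2},1)$. For a bounded kernel under (3B) with $\bar G$ continuous,
\[
\varphi-\sigma^2=E\{(1-\delta)\psi(T,L)^2\}.
\]

(c) In the setting of (b), let $\sigma>0$. Consider any statistic of the form $n^{-1/2}\sum_i\zeta'(O_i)+o_p(1)$, with $\zeta'$ of mean $0$ and variance $1$ under the null law. If it is at least as efficient as $U_n$ for every $a$, then it is at most as efficient as $Z_n$ for every $a$.
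\end{theorem}

Thus the Pitman efficiency of the corrected test relative to the original is $\varphi/\sigma^2\ge1$, the same for every $a$ with $\langle\phi,a\rangle\neq0$. Against all other $a$, and hence against every $a$ if $\sigma=0$, the original test has no local power.

\begin{example}
Take $k=(l-l')(s-u)$ and independent $L$, $X$ and $C$, with $L$ uniform on $(-1,0)$. Write $\tilde l=l+1/2$. If $X$ and $C$ are exponential with rates $\pi$ and $1-\pi$, then
\[
\phi(t,l)=-\tilde l\{\pi+(1-\pi)e^{-t}\},\qquad \zeta(l,t,\delta)=\tilde l\{\pi(t-1+e^{-t})-\delta e^{-t}\}.
\]
The relative efficiency is $(1+2\pi)/(1+\pi+\pi^2)$, which is $1.12$ at $40\%$ censoring.

Next let $C>1$ be bounded with mean $2$. Let $X$ be uniform on $(0,1)$ with probability $1/2$, and beyond the range of $C$ otherwise. Then $0<\sigma\le4$, whereas $\zeta(l,t,0)=\tilde l(t-1/2)/2$ gives $\varphi\ge\var(C)/96$. The relative efficiency is therefore unbounded.
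\end{example}

\section{Concluding remarks}\label{sec:end}

Every test in the class of \cite{CTP} has a version that needs no assumption on how censoring depends on truncation. That version has the same numerator for uncensored data and loses no local power under the original hypotheses. A preliminary test of quasi-independence between $L$ and $C$ is therefore unnecessary.

Our results are theoretical, and we report no simulations or data analysis. The constants in $Z_n^\dagger$ are not tuned and depend on the scale of $k$. The lower bound in Theorem \ref{thm:main} comes from a bias of order $\log n$ in $S_n$. We do not know whether the two-sided statistic $Z_n^2$ converges at a faster rate.

\section*{Appendix}
\subsection*{A. Proofs of Theorem \ref{thm:nec} and Proposition \ref{prop}}

\begin{proof}[\bf Proof of Theorem \ref{thm:nec}]
Under (3A), drop the last argument of $k$. Skew-symmetry gives
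\[
E\Psi=2\int E\{Y_1(t)Y_2(t)k(L_1,L_2;t)\}\,\mu(dt)=0 .
\]

For (b), let $L$ be uniform on $\{l_0,l_1\}$. Let $X$ be independent of $L$, with a bounded density $f$ of compact support in $(l_1,\infty)$. Put $C=\infty$ if $L=l_0$, and $C=c>l_1$ if $L=l_1$. Separating the cases according to which subject fails first,
\[
E\Psi=\tfrac12g(l_0,l_1)\iint_{s<c<u}\{h(s,c)-h(s,u)\}f(s)f(u)\,ds\,du .
\]
Suppose that this vanishes for all $f$ and $c$. Taking $f$ to be a mixture of two uniform densities, one on each side of $c$, shows that $h(s,u)=h(s,c)$ for almost all $l_1<s<c<u$. Let $c$ range over the rationals. Then, for almost every $s>l_1$, the function $h(s,\cdot)$ is almost everywhere constant on $(s,\infty)$, contrary to hypothesis. So $E\Psi\ne0$ for some $f$ and $c$. Since $\Psi$ is bounded under this law, the test statistic is of order $n$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop}]
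Hold fixed the kernel, the entry times and the ordered list of pairs $(T,\delta)$. Assign the exits in chronological order, each to a subject drawn uniformly from those who have entered and have not yet been drawn. The number of candidates at each step does not depend on the earlier draws. The resulting law $P^*$ is therefore uniform on the assignments with $L_i<T_i$ for all $i$, and $\hQ_t$ is the same for all of them. Under $P^*$, a subject still at risk just after a failure time $t$ has an exit time with law $\hQ_t$.

Given the earlier draws, the terms of $U_n$ whose first member fails at $t$ have total mean
\[
\{nY(t)\}^{-1}\sum_{i,j\in\R(t)}\int k(L_i,L_j;t,u)\,\hQ_t(du)=0 .
\]
Hence $E^*U_n=0$, and future failures contribute nothing to the conditional means of $U_n$. Now let the failure at $t$ be assigned to $i$, with $Y(t)\ge2$. Apart from pairs whose exits both precede $t$, the conditional mean of $nU_n$ becomes
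\begin{multline*}
\sum_{j\in\R(t)\setminus\{i\}}\int k(L_i,L_j;t,u)\,\hQ_t(du)+\sum_{p:\,T_p<t}\delta_p\Big[I(L_i<T_p)k(L_p,L_i;T_p,t)\\
+\sum_{j\in\R(t)\setminus\{i\}}I(L_j<T_p)\int k(L_p,L_j;T_p,u)\,\hQ_t(du)\Big].
\end{multline*}
This is $n\widehat\phi(t,L_i)$ plus a quantity that does not depend on $i$. So the increment of the Doob martingale of $U_n$ at this step is $D_i$. If $Y(t)=1$, both are zero. Without censoring the $D_i$ are all the increments, and $S_n=U_n$.

Under (3A) the second term of \eqref{eq:omega} vanishes, and the first averages to zero over the risk set. Thus $D_i=n^{-1}\delta_i\sum_{j\ne i}Y_j(T_i)k(L_i,L_j;T_i,T_j)$. This completes (a), and gives $EV_n\le n\|k\|^2$ by the Cauchy--Schwarz inequality.

Under $H_0$ and (3B), the law of $(T,\delta)$ given $L$ is one fixed law conditioned on $T>L$. So $P^*$ is the true conditional law of the data, and (b) follows from the orthogonality of martingale increments. Finally, $E\Psi=0$ under either part of Assumption \ref{A3}. Hoeffding's bound $\var(\sum_{i<j}\Psi)\le(2/n)\binom n2^2E\Psi^2$ and $E\Psi^2=2\|k\|^2$ give $EU_n^2\le n\|k\|^2$, which yields (c).
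\end{proof}

\subsection*{B. Four lemmas}

The constant $K$ may change from line to line. We treat a fixed kernel as an empirical kernel with a constant family, and assume the hypotheses of Theorem \ref{thm:main}(a). For any quantity $f$, let $f^{-j}$ be its value computed without subject $j$. The factors $n^{-1}$ and $n^{-2}$ in \eqref{eq:phihat} and \eqref{eq:emp} are left unchanged, and $D_j^{-j}=0$. Put $\nabla_jf=f-f^{-j}$ and $\nabla_{jj'}=\nabla_j\nabla_{j'}$. We use the Efron--Stein inequality in the form $\var(f)\le\sum_jE(\nabla_jf)^2$.

In the first lemma, $\hQ_t$ is regarded as the law of the subject at whose exit we stop, and $|\cdot|_1$ is the $\ell^1$ norm. The sharing scheme in its proof is related to Efron's redistribution algorithm \cite{Efron}.

\begin{lemma}\label{lem:Q}
For any data set, if $r$ subjects are at risk just after $t$, then
\[
\sum_j|\nabla_j\hQ_t|_1\le4,\qquad |\nabla_j\hQ_t|_1+\sum_{j'\ne j}|\nabla_{jj'}\hQ_t|_1\le\frac K{r+1}\quad\text{for every }j .
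\]
\end{lemma}

\begin{proof}
Only the order of the entries and exits matters, so we take them to be distinct.

\emph{Stopping schemes.} Consider an ordered list of subjects $m$, each with a set $\R_m\ni m$. In a subsample $A$, go through the listed members of $A$ and stop at $m$ with probability $1/|\R_m\cap A|$. We claim that the law $\pi$ of the stopping place, which may be $\infty$, satisfies
\begin{equation}\label{eq:scheme}
\sum_j|\nabla_j\pi|_1\le4 .
\end{equation}
Put each $\R_m$ in an independent uniformly random order, and stop at $m$ if it comes first in $\R_m\cap A$. This couples all subsamples. Deleting $j$ changes the outcome only if we stopped at $j$, or if we reached some $m$ that was second in $\R_m$ behind $j$. Being second is no more likely than being first, and at most one reached $m$ is first. So the expected number of such $j$ is at most $2$, which proves \eqref{eq:scheme}.

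The first bound of the lemma is a special case. Applying it with and without $j$ gives the second bound when $r\le1$.

\emph{Shares.} For $r\ge1$, divide a unit mass equally among the $r$ subjects at risk. At each entry, divide the remaining mass equally among the enlarged risk set. At each exit, the departing subject takes its share away. Then $\hQ_t\{m\}$ is the share taken by $m$. Shares are unchanged by exits, and are multiplied by $1-1/r'$ at an entry that raises the number at risk to $r'$. In particular, no share exceeds $1/r$.

We may assume $T_j>t$, since otherwise $j$ has no effect. Let $t_j=\max(t,L_j)$, and let $c_j(t)\le1/r$ be the share of $j$ just after $t_j$. From then on, the mass not held by $j$ evolves as it would in the sample without $j$, except that each entry adds to it the fraction $1/r'$ of the current share of $j$. By linearity,
\begin{equation}\label{eq:onestep}
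\nabla_j\hQ_t=c_j(t)\,(Q'-\hQ^{-j}_{t_j}).
\end{equation}
Here $Q'$ is the following law. Go through the entries between $t_j$ and $T_j$, stopping at each with probability $1/r'$. On stopping at $L_m$, draw from $\hQ^{-j}_{L_m}$. If there is no stop, choose $j$. Thus $|\nabla_j\hQ_t|_1\le2c_j(t)\le2/r$.

If $r\ge2$, then \eqref{eq:onestep} also holds after any $j'\ne j$ is deleted. Apply \eqref{eq:scheme} to $\hQ^{-j}_{t_j}$ and to both stages of $Q'$. This gives
\[
\sum_{j'\ne j}|\nabla_{j'}(Q'-\hQ^{-j}_{t_j})|_1\le12 .
\]
Next, $rc_j(t)$ is the probability of no stop in the scheme formed by the entries in $(t,L_j]$, and $\sum_{j'}|\nabla_{j'}(1/r)|\le1/(r-1)$. Hence $\sum_{j'\ne j}|\nabla_{j'}c_j(t)|\le K/r$. Differencing \eqref{eq:onestep} completes the proof.
\end{proof}

Put
\[
\lambda_j=\int Y_j\,d\mu,\quad \widehat\lambda_j=\int\frac{Y_j}Y\,dN,\quad \lambda^*=1+\max_j(\lambda_j+\widehat\lambda_j),\quad \beta_j=\sum_i|\nabla_jD_i| .
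\]
Say that $p$ is \emph{linked} to $t$ if $Y_p(t)=1$, or if $T_p<t$ and some subject is at risk at both $T_p$ and $t$. Let $w(t)\ge Y(t)/n$ be the fraction of subjects linked to $t$. The times linked to $p$ lie in $(L_p,T_p]\cup(L_j,T_j]$, where $j$ is the last member of $\R(T_p)$ to leave. Averaging over $p$ gives
\begin{equation}\label{eq:w}
\int w\,d\mu\le2\lambda^*,\qquad \int\frac wY\,dN\le2\lambda^* .
\end{equation}

\begin{lemma}\label{lem:D}
Almost surely, $|D_i|\le4b$ in every subsample, and
\begin{gather*}
\sum_j|\nabla_jD_i|\le Kb,\qquad \sum_{i,j:\,i\ne j}(\nabla_jD_i)^2\le Kb^2\lambda^*,\\
\beta_j+\sum_i\sum_{j'\ne j}|\nabla_{jj'}D_i|\le Kb\lambda^*,\qquad \sum_j\beta_j^2\le Kb^2\Big(n+\sum_j\widehat\lambda_j^2\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\delta_i=1$ and $t=T_i$, and let $\omega_{qq'}$ be \eqref{eq:omega} for the kernel $k_{O_q,O_{q'}}$. In a subsample $A\ni i$, the value of $D_i$ is the integral of
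\begin{equation}\label{eq:integrand}
\omega_{qq'}(O_p;t,L_i,u)-\omega_{qq'}(O_p;t,L_m,u)
\end{equation}
against a product of five measures. Each of $p$, $q$ and $q'$ has mass $1/n$ on every member of $A$; the index $m$ is uniform on $\R(t)\cap A$; and $u$ has the law $\hQ_t$ computed from $A$. The integrand is bounded by $4b$ and vanishes unless $p$ is linked to $t$ in the full sample. So we may restrict the measure for $p$ to linked subjects, divide it by $w(t)$, and multiply the integral by $w(t)$.

Each of the five factors $\rho$ now has mass at most one and satisfies, for $j\ne i$,
\[
\sum_{j'\ne i}|\nabla_{j'}\rho|_1\le K,\qquad |\nabla_j\rho|_1+\sum_{j'\ne i,j}|\nabla_{jj'}\rho|_1\le K/Y(t).
\]
This is Lemma \ref{lem:Q} for the last factor, and a direct calculation for the others. The bounds pass to products, because $|\nabla_j(\rho\otimes\rho')|_1\le|\nabla_j\rho|_1+|\nabla_j\rho'|_1$ and
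\[
|\nabla_{jj'}(\rho\otimes\rho')|_1\le K(|\nabla_{jj'}\rho|_1+|\nabla_{jj'}\rho'|_1)+|\nabla_j\rho|_1|\nabla_{j'}\rho'|_1+|\nabla_{j'}\rho|_1|\nabla_j\rho'|_1 .
\]
Therefore $\sum_j|\nabla_jD_i|\le Kb$ and, for $j\ne i$,
\[
|\nabla_jD_i|+\sum_{j'\ne i,j}|\nabla_{jj'}D_i|\le Kb\,w(T_i)/Y(T_i).
\]
Together with \eqref{eq:w} and the identity $\nabla_{ij}D_i=\nabla_jD_i$, this gives the first three bounds.

For the last bound, note that $D_i$ vanishes in every subsample if $Y(t)=1$. Otherwise the product representation and \eqref{eq:onestep} give, for $j\ne i$,
\[
|\nabla_jD_i|\le Kb\{n^{-1}+Y_j(t)/Y(t)+I(t<L_j)c_j(t)\}.
\]
So $\beta_j\le Kb(1+\widehat\lambda_j+e_j)$, where $e_j$ is the sum of $c_j(T_i)$ over failures with $T_i<L_j$ and $Y(T_i)\ge2$.

Run the sharing scheme over the whole time axis, starting with no mass and adding a unit mass after each such failure. Then $e_j$ is the share that $j$ receives on entry. Let $r$ be the current number at risk and $e$ the current share. The entry of $j$ gives $e_j=re/(r+1)$, and lowers $re^2$ by $re^2/(r+1)\ge e_j^2$. An exit with $r\ge2$ raises $re^2$ by at most
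\[
(r-1)\Big(e+\frac1{r-1}\Big)^2-re^2=-e^2+2e+\frac1{r-1}\le2,
\]
and an exit with $r=1$ sets it to zero. Hence $\sum_je_j^2\le2n$.
\end{proof}

\begin{lemma}\label{lem:haz}
We have $E\widehat\lambda_j^2\le K$ and $\|\lambda^*\|_4\le K\log n$. Outside an event of probability at most $n^{-2}$, we have $\lambda^*\le K\log n$ and $\sum_j\widehat\lambda_j^2\le Kn$.
\end{lemma}

\begin{proof}
For a set $A$ of $m$ subjects, let $Y_A$, $\lambda_A$ and $\widehat\lambda_A$ be the sums over $A$. The process $\exp\{\int f\,dN-\int(e^f-1)Y\,d\mu\}$ with $f=Y_A/(4Y)$ is a supermartingale, and $e^f-1\le2f$. So $E\exp(\widehat\lambda_A/4-\lambda_A/2)\le1$. The $\lambda_j$ are bounded by independent standard exponential variables, so $E\exp(3\lambda_A/4)\le4^m$. The Cauchy--Schwarz inequality now gives
\[
E\exp\{(\lambda_A+\widehat\lambda_A)/8\}\le2^m .
\]
The case $m=1$ gives the moment bounds. By a union bound over $A$, the $m$th largest value of $\lambda_j+\widehat\lambda_j$ exceeds $40\log(en/m)$ with probability at most $(en/m)^{-3m}\le n^{-3}$. Finally, $\sum_{m\le n}\log^2(en/m)\le Kn$.
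\end{proof}

Let $G_i(t)$ be the value of $D_i$ when $(T_i,\delta_i)$ is replaced by $(t,1)$. It depends only on $t$, $L_i$ and the other subjects. Put
\[
\phi_i(t,L_i)=E\{G_i(t)\mid L_i\},\qquad \xi_i=\int\phi_i(t,L_i)\,dM_i(t),\qquad \Xi=\sum_i\xi_i,\qquad s_n^2=E\Xi^2 .
\]
The $\xi_i$ are independent and centred, with $|\xi_i|\le4b(1+\lambda_i)$. The quadratic variation of $\xi_i$ is $\eta_i^2$, where $\eta_i=\delta_i\phi_i(T_i,L_i)=E(D_i\mid O_i)$. The Burkholder--Davis--Gundy inequality therefore gives
\begin{equation}\label{eq:mom}
\sum_iE|\xi_i|^3\le Kbs_n^2,\qquad \sum_iE\xi_i^4\le Kb^2s_n^2 .
\end{equation}

\begin{lemma}\label{lem:lin}
We have $S_n=\Xi+R_n+B_n$, where $B_n=\int\sum_iY_iG_i\,d\mu$ and
\[
|B_n|\le Kb\lambda^*,\qquad \|R_n\|_2+\|V_n^{1/2}-s_n\|_2\le Kb(\log n)^{1/2},\qquad 0\le EV_n-s_n^2\le Kb^2\log n .
\]
\end{lemma}

\begin{proof}
Since $D_i=\int G_i\,dN_i$, the decomposition holds with $R_n=\sum_i\Delta_i$ and $\Delta_i=\int(G_i-\phi_i)\,dM_i$.

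Let $t$ be neither an entry nor an exit time, and let $i\in\R(t)$. Moving the exit of $i$ to $t$ has two effects on the integral of \eqref{eq:integrand}. It replaces $\hQ_t$ by $\hQ_t^{-i}$, and it alters the terms with $q=i$ or $q'=i$. So $G_i(t)$ differs from $\widehat\phi(t,L_i)-Y(t)^{-1}\sum_{m\in\R(t)}\widehat\phi(t,L_m)$ by at most $Kb\,w(t)(|\nabla_i\hQ_t|_1+n^{-1})$. These centred scores sum to zero over $\R(t)$. Lemma \ref{lem:Q} therefore gives $|\sum_iY_i(t)G_i(t)|\le Kb\,w(t)$, and \eqref{eq:w} bounds $B_n$.

For $R_n$ we use a leave-two-out argument familiar from the theory of stable algorithms \cite{BKZ}. For $j\ne i$, let $\Delta_i^{-j}=\int(G_i^{-j}-\phi_i)\,dM_i$. Both $\Delta_i$ and $\Delta_i^{-j}$ have mean zero given the subjects other than $i$, and $\Delta_i^{-j}$ does not involve $O_j$. Hence
\[
E\Delta_i\Delta_j=E(\Delta_i-\Delta_i^{-j})(\Delta_j-\Delta_j^{-i}).
\]
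The martingale isometry, applied given the subjects other than $i$, shows that
\[
E(\Delta_i-\Delta_i^{-j})^2=E(\nabla_jD_i)^2,\qquad E\Delta_i^2=E(D_i-\eta_i)^2\le\sum_{j\ne i}E(\nabla_jD_i)^2 .
\]
The inequality is Efron--Stein, applied given $O_i$. By Lemmas \ref{lem:D} and \ref{lem:haz}, both $ER_n^2$ and $EV_n-s_n^2=\sum_iE(D_i-\eta_i)^2$ are at most $Kb^2\log n$. Finally,
\[
|V_n^{1/2}-s_n|\le\Big\{\sum_i(D_i-\eta_i)^2\Big\}^{1/2}+\Big|\Big(\sum_i\eta_i^2\Big)^{1/2}-s_n\Big| .
\]
The last term has $L^2$ norm at most $4b$, because $\sum_i\eta_i^2$ has mean $s_n^2$ and variance at most $16b^2s_n^2$.
\end{proof}

\subsection*{C. Proofs of the main results}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(a)]
Since $\sigma_n\le4b$, the claim is trivial unless $b\log n/(\sigma_n\sqrt n)$ is below a small absolute constant. In that case Lemma \ref{lem:lin} gives $EV_n/2\le s_n^2\le EV_n$. Rescale the kernel so that $s_n=1$, and drop the subscript $n$ from $S_n$ and $V_n$.

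\emph{The second bound.} By \eqref{eq:mom} and the Berry--Esseen theorem, the distribution function of $\Xi$ is within $Kb$ of $\Phi$. Put $\tau=(b\log n)^{2/3}$. By Lemmas \ref{lem:haz} and \ref{lem:lin},
\[
\pr(|S-\Xi|>\tau)+\pr(|V^{1/2}-1|>\tau)\le K\tau .
\]
Since $|\Phi\{x(1\pm\tau)\pm\tau\}-\Phi(x)|\le K\tau$ uniformly in $x$, the second bound follows.

\emph{Removing the denominator.} For the first bound put $\varepsilon=nb^3\log n$, which we may assume to be small. Since $1\le16nb^2$, each of $b\log n$, $n^{1/2}b^2\log n$ and $n^{-1/2}$ is at most $K\varepsilon$. By monotonicity it suffices to treat $|x|\le(\log n)^{1/2}$, and then $|x|b\le K$. Let
\[
W=S-x(V-1)/2=\sum_i(D_i-xD_i^2/2)+x/2 .
\]
When $V>0$, the event $Z_n\le x$ is the same as $W\le x-x(V^{1/2}-1)^2/2$. Lemma \ref{lem:lin} and Markov's inequality give
\[
\pr(V=0)+\pr\{|x|(V^{1/2}-1)^2>b\log n\}\le K\varepsilon .
\]
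It remains to show that $d=\sup_z|\pr(W\le z)-\Phi(z)|$ is at most $K\varepsilon$.

We have $|\nabla_{jj'}(D_i^2)|\le Kb|\nabla_{jj'}D_i|+2|\nabla_jD_i||\nabla_{j'}D_i|$. So Lemma \ref{lem:D} gives
\begin{equation}\label{eq:W}
|\nabla_jW|\le K\beta_j,\qquad |\nabla_jW|+\sum_{j'\ne j}|\nabla_{jj'}W|\le Kb\lambda^* .
\end{equation}
Also $\var(V)\le Kb^2E\sum_j\beta_j^2\le Knb^4$. With Lemma \ref{lem:lin}, this yields $\|W-\Xi\|_2\le K\varepsilon$.

\emph{Stein's method.} We use second differences as in \cite{Chat}, and smoothing as in \cite{Bolt}. Let $\Theta=\sum_j\xi_j\nabla_jW$. Then $E\Theta=E\Xi W=1+O(\varepsilon)$. Keeping the $\xi_i$ fixed, deleting subject $j$ changes $\Theta$ by $\xi_j\nabla_jW+\sum_{i\ne j}\xi_i\nabla_{ij}W$. The vector of these changes is a symmetric matrix applied to $(\xi_1,\dots,\xi_n)$. By \eqref{eq:W}, the absolute row sums of that matrix, and hence its operator norm, are at most $Kb\lambda^*$. The Efron--Stein inequality, \eqref{eq:mom} and Lemma \ref{lem:haz} give
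\[
\var(\Theta)\le Kb^2E\Big\{(\lambda^*)^2\sum_i\xi_i^2\Big\}\le Kb^2\log^2n .
\]
Thus $E|\Theta-1|\le K\varepsilon$.

Let $\tau=K_0\varepsilon\le1$, where $K_0$ is a large absolute constant chosen below. Let $\theta$ equal $1$ to the left of $z$, equal $0$ to the right of $z+\tau$, and be linear in between. The bounded solution of $f'(v)-vf(v)=\theta(v)-\int\theta\,d\Phi$ satisfies $|f|\le2$ and $|f'|\le2$ \cite[Lemma 2.4]{CGS}. Differentiating the equation gives
\[
|f''(v)|\le2(1+|v|)+\tau^{-1}I(z\le v\le z+\tau).
\]
Since $E\xi_jf(W^{-j})=0$, we have $E\,\Xi f(W)=E\,\Theta f'(W)+E\Lambda$, where
\[
\Lambda=\sum_j\xi_j\{f(W)-f(W^{-j})-f'(W)\nabla_jW\}.
\]

Outside the exceptional event of Lemma \ref{lem:haz}, we have $|\nabla_jW|\le Kb\log n\le\tau$ if $K_0$ is large. There we also have
\[
\sum_j|\xi_j|(\nabla_jW)^2\le Kb\lambda^*\sum_j\beta_j^2\le K\varepsilon .
\]
By Taylor's formula, this part of $E|\Lambda|$ is at most
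\[
K\varepsilon\{1+E|W|+\tau^{-1}\pr(|W-z|\le2\tau)\}\le K\varepsilon(1+d/\tau).
\]
On the exceptional event we use $|\Lambda|\le Kb\lambda^*\sum_j|\xi_j|$. By H\"older's inequality its contribution is at most $Kb\log n\cdot n^{1/2}\cdot(n^{-2})^{1/4}\le K\varepsilon$.

Altogether, $|E\theta(W)-\int\theta\,d\Phi|\le K\varepsilon(1+d/\tau)$ for every $z$, with $K$ independent of $K_0$. Hence $d\le\tau+K\varepsilon(1+d/\tau)$. Taking $K_0\ge2K$ gives $d\le2(K_0+K)\varepsilon$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(b)]
Let $L$ be uniform on $\{0,1\}$. Let $X-1$ and $C_0-1$ be standard exponential, with $L$, $X$ and $C_0$ independent. Put $C=C_0$ if $L=0$ and $C=\lceil C_0\rceil$ if $L=1$. Take $g(l,l')=\sign(l-l')$ and $h(s,u)=\iota(s)-\iota(u)$, where $\iota$ is the indicator of the integers.

For non-integer $t>1$, the law $\hQ_t$ is uniform on the later exits. For $l\in\{0,1\}$,
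\[
\widehat\phi(t,l)=-l\,\alpha(t)\int\iota\,d\hQ_t+\text{a term free of }l,\qquad \alpha(t)=\{Y(t)+N(t-)\}/n .
\]
Thus $\phi\neq0$. The proof of Theorem \ref{thm:are}(a), which does not use the present result, gives $\sigma_n\to\sigma>0$ and $s_n^2/n\to\sigma^2$.

Let $\bar L(t)$ be the mean entry time in $\R(t)$. Since $\iota(T_i)=1$ implies $L_i=1$ almost surely, we have for $Y(t)\ge2$
\[
\sum_iY_i(t)G_i(t)=\alpha(t)\{1-\bar L(t)\}\frac1{Y(t)-1}\sum_{i\in\R(t)}\iota(T_i)\ge0 .
\]
The sum is zero if $Y(t)\le1$, so $B_n\ge0$. For $2\le t\le(\log n)/4$, we have $EY(t)\ge n^{1/2}$ and $\alpha(t)\ge N(2)/n$. Given $Y_i(t)=1$, the probabilities of $L_i=0$ and of $\iota(T_i)=1$ are bounded below uniformly in $t$. By Chebyshev's inequality, the displayed sum exceeds a positive constant with probability tending to one, uniformly over these $t$. Hence $EB_n\ge c\log n$. Since $\|B_n\|_2\le K\log n$, the Paley--Zygmund inequality gives $\pr(B_n\ge c\log n)\ge c$ for some smaller $c>0$.

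Let $Z'=(\Xi+R_n)/V_n^{1/2}$, with $Z'=0$ if $V_n=0$. On $\{V_n^{1/2}\ge s_n/2\}$, whose complement has probability $O(n^{-1}\log n)$,
\[
|Z'-\Xi/s_n|\le2\{|R_n|+|\Xi/s_n|\,|V_n^{1/2}-s_n|\}/s_n .
\]
Lemma \ref{lem:lin} and the Berry--Esseen theorem therefore give $E\Phi(Z')=1/2+O\{n^{-1/2}(\log n)^{1/2}\}$.

Now $Z_n\ge Z'$ always. With probability bounded away from zero, $Z'$ lies in a fixed bounded interval and $Z_n-Z'\ge cn^{-1/2}\log n$. So $E\Phi(Z_n)-1/2$ is at least a positive multiple of $n^{-1/2}\log n$ for large $n$. By integration by parts, this difference is at most the left side of \eqref{eq:BE}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Here $b=n^{1/3}$. If $EV_n\ge n^{7/10}$, the second bound in \eqref{eq:BE} tends to zero uniformly, and $|Z_n^\dagger|\le|Z_n|$. If $EV_n<n^{7/10}$, Lemma \ref{lem:lin} gives $ES_n^2\le Kn^{7/10}$, so $E(Z_n^\dagger)^2\le Kn^{-1/20}$. If $\liminf EV_n/n>0$, the same lemma gives $n^{3/4}/V_n\to0$ in probability.
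\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:are}]
(a) First let the kernel be bounded. We have $y(T)>0$ almost surely. Indeed, on $\{L<c<T\}$ with $c$ rational, $y(T)$ is at least the probability that an independent subject enters before $c$ and exits no earlier than $T$, and this is almost surely positive. Fix $t$ with $y(t)>0$ that is an atom of neither $L$ nor $T$. This covers $\nu$-almost all $t$.

Let $\widehat\Gamma$ put mass $1/Y(T_m)$ at each $T_m$. By the Glivenko--Cantelli theorem, its restriction to $\{y\ge\epsilon\}$ converges uniformly to that of $\Gamma$, for every $\epsilon>0$. Its expected mass on any set is at most that of $\Gamma$, because $E\{1/Y(T_m)\mid O_m\}\le1/\{ny(T_m)\}$. So if $\Gamma(t,u)<\infty$, then $\widehat\Gamma\to\Gamma$ uniformly on $(t,u)$ in probability. Product integration is continuous under uniform convergence with bounded variation \cite{GJ}, so
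\[
\prod_{(t,u)}(1-d\widehat\Gamma)\to\prod_{(t,u)}(1-d\Gamma).
\]
If $\Gamma(t,u)=\infty$, then $\widehat\Gamma(t,u)\to\infty$ and the same conclusion holds. The argument also applies given $O_m$, with $u=T_m$.

The mass $\hQ_t\{m\}$ is this product divided by $Y(T_m)$, and is at most $1/Y(t)$ by the proof of Lemma \ref{lem:Q}. Let $\gamma$ be the density of $Q_t$ with respect to the law of $T$. Bounded convergence shows that $\gamma\le1/y(t)$ and that $\sum_m|\hQ_t\{m\}-\gamma(T_m)/n|\to0$ in probability. The law of large numbers for $V$-statistics now gives $G_1(t)\to\phi(t,L_1)$ in probability. Hence $\phi_1\to\phi$ in $L^2(\nu)$. Lemma \ref{lem:lin} yields the expansion of $S_n$ and the convergence of $s_n^2/n$, $EV_n/n$ and $V_n/n$ to $\sigma^2$.

Under Assumption \ref{A3}, Proposition \ref{prop}(c) then shows that $\sigma\le\|k\|$ for bounded $k$. So the linear map $k\mapsto\phi$ extends continuously to $\|k\|<\infty$. Clipping preserves skew-symmetry and (3A), while $S_n$ is linear and $V_n^{1/2}$ is a seminorm in $k$. Applying Proposition \ref{prop}(c) to differences of clipped kernels extends both conclusions to $k$ itself and to $k$ clipped at $n^{1/3}$.

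The log-likelihood ratio of $H_{1n}$ is
\[
\sum_i\Big[\delta_i\log\{1+n^{-1/2}a(T_i,L_i)\}-n^{-1/2}\int aY_i\,d\mu\Big]=n^{-1/2}\sum_i\int a\,dM_i-\tfrac12\langle a,a\rangle+o_p(1).
\]
Le Cam's third lemma gives the limit law of $Z_n$. For $a=\phi$ its mean is $\langle a,a\rangle^{1/2}$, which is the Neyman--Pearson bound.

(b) Hoeffding's decomposition gives $U_n=\sum_i\zeta(O_i)+o_p(n^{1/2})$. This also holds for an empirical kernel. In that case $U_n/n$ is a bounded $V$-statistic of degree four, and its projections on $O_q$ and $O_{q'}$ vanish because $E\Psi=0$ for every member of the family. It suffices to prove that
\begin{equation}\label{eq:proj}
E\Big\{\zeta(O_1)\int a\,dM_1\Big\}=\langle\phi,a\rangle\qquad\text{for all }a\in L^2(\nu).
\end{equation}
Indeed, Le Cam's third lemma then gives the limit law, and the choice $a=\phi$ gives $\sigma^2\le\varphi$. Under (3A), \eqref{eq:proj} follows from $U_n=S_n$ and part (a).

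Under (3B), continuity in $k$ allows us to assume that $k$ is bounded. Let $m(t,l)=E\{\zeta(O_1)\mid L_1=l,T_1>t\}$. Writing $dM_1=dN_1-Y_1\,d\mu$ shows that the left side of \eqref{eq:proj} is
\[
\int a(t,l)\{\zeta(l,t,1)-m(t,l)\}\,d\nu .
\]
For $l\le t$, the law of $T$ given $L=l$ and $T>t$ is $Q_t$. Exchanging $(T_1,\delta_1)$ with $(T_2,\delta_2)$ preserves the law on $\{\max(L_1,L_2)<\min(T_1,T_2)\}$ and changes the sign of $\Psi$. So pairs in which both exits follow $t$ contribute nothing to $m$. This gives $E(\zeta\mid L)=0$ and
\begin{align*}
m(t,l)&=E\Big\{\delta_2I(l<T_2<t)\int k(L_2,l;T_2,u)\,Q_t(du)\Big\},\\
\zeta(l,t,\delta)&=\delta\,E\Big\{Y_2(t)\int k(l,L_2;t,u)\,Q_t(du)\Big\}+E\{\delta_2I(l<T_2<t)k(L_2,l;T_2,t)\}.
\end{align*}
Thus $\zeta(l,t,1)-m(t,l)=\phi_0(t,l)$ and $\zeta(l,t,0)-m(t,l)=\psi(t,l)$.

The quantity $Y_1(t)\omega(O_2;t,L_1,u)$ is supported on the same event, and it changes sign when $L_1$ and $L_2$ are exchanged. Its mean is therefore zero, so $\phi_0=\phi$. This proves \eqref{eq:proj}.

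If $\bar G$ is continuous, the martingale of conditional means of $\zeta$ given $L$ and the history of the subject has a single jump, of size $\zeta-m(T,L)$, and otherwise has continuous paths of finite variation. So $\varphi=E\{\zeta-m(T,L)\}^2$, as in \cite{EJ}. Splitting this according to $\delta$ gives the formula for $\varphi-\sigma^2$.

(c) The limiting mean of the statistic under $H_{1n}$ is $E(\zeta'\int a\,dM_1)=\langle\phi',a\rangle$, for some $\phi'$ with $\langle\phi',\phi'\rangle\le1$. By hypothesis $|\langle\phi',a\rangle|\ge|\langle\phi,a\rangle|/\varphi^{1/2}$ for all bounded $a$, and hence for all $a\in L^2(\nu)$. So $\phi$ is a nonzero multiple of $\phi'$, and $|\langle\phi',a\rangle|\le|\langle\phi,a\rangle|/\sigma$.
\end{proof}

\end{document}
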